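\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbf T}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bbj}{\boldsymbol b^{(j)}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gevrey ill/well-posedness of active scalar equations]
{A short proof of Gevrey ill/well-posedness for non-diffusive active scalar equations}
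\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two theorems of Friedlander, Suen and Wang on active scalar equations whose velocity loses $r_0$ derivatives. Well-posedness in $G^s$ for $sr_0\le1$ follows from one symmetrized energy estimate. Ill-posedness follows from a sign: along a line of Fourier modes the linearized operator is a nonnegative matrix, so its exponential dominates that of a $2\times2$ block. No eigenfunctions, continued fractions or compactness are needed for this. The ill-posedness range obtained contains every case of the original theorem except one corner of parameters, where we show that the printed statement is false. For the magnetogeostrophic and singular porous media families, the two theorems meet at the exact Gevrey threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An active scalar is carried by a velocity field that it generates itself. When this velocity is rougher than the scalar and there is no diffusion, the Cauchy problem may be well-posed only for very smooth data, and Gevrey classes measure how smooth they must be. We consider, on $\T^d=(\R/2\pi\Z)^d$ with $d\ge2$,
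\begin{equation}\label{eq}
\left\{\begin{array}{l}
\dt\theta+u\cdot\nabla\theta=0,\\
u=\bT\theta,\quad \nabla\cdot u=0,\quad \theta(\bx,0)=\theta_0(\bx).
\end{array}\right.
\end{equation}
The scalar is real and has mean zero. The Fourier multiplier $\bT$ produces real divergence-free fields, that is, $\hT(-\bk)=\overline{\hT(\bk)}$ and $\bk\cdot\hT(\bk)=0$. For some $r_0\in[0,2]$ it satisfies
\begin{equation}\label{order}
|\hT(\bk)|\le C_0|\bk|^{r_0},\qquad \bk\in\Z^d_*:=\Z^d\setminus\{\mathbf 0\}.
\end{equation}

Two physical models motivate this class. One is the magnetogeostrophic (MG) equation, which comes from the model of Moffatt and Loper \cite{ML94} for the Earth's core and has $r_0=1$. The other is the incompressible porous media (IPM) equation, with $r_0=0$, together with its singular version (SIPM) from \cite{FGSV12}.

Friedlander, Suen and Wang \cite{FSW22} gave two main theorems for \eqref{eq}. Their Theorem~3.1 is local well-posedness in $G^s$ when $sr_0\le1$. Their Theorem~4.2 is Lipschitz ill-posedness under structural conditions (C1)--(C6), which involve three exponents $\beta_1,\beta_2,\beta_3$. Our purpose is to simplify the proofs of both. The results are Theorem~\ref{thm:well} and Theorem~\ref{thm:ill}.

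In Section~\ref{sec:well} we prove the well-posedness theorem in full, and add Lipschitz dependence on the data. The framework is the Gevrey energy method with a time-dependent radius \cite{FT89,LO97,KV09}, used for the MG equation in \cite{FV11}. The proof in \cite{FSW22} splits the commutator according to frequencies and treats the polynomial and exponential weights separately. We instead apply the standard symmetrization of the transport term and differentiate the logarithm of the whole weight. This gives one estimate, which serves for existence, uniqueness and stability.

The main simplification is in Section~\ref{sec:ill}. The proofs of ill-posedness in \cite{FV11,FRV12,FGSV12,KVW16,FSW22} construct unstable eigenfunctions by continued fractions, a method going back to \cite{MS61}. They then control the norms of these eigenfunctions and pass to the nonlinear equation by a perturbation argument as in \cite{Ren09}. For the IPM equation, unstable eigenfunctions have also been obtained variationally \cite{BMN26}. We keep from \cite{FV11,FGSV12} the steady state $\sin(ax_d)$, the tridiagonal linearization and the rescaling of a small perturbation, but we construct no eigenfunction. The perturbation is a single cosine, whose Gevrey norm is explicit, and its growth is read off from an exponential series with nonnegative terms. Such comparisons for nonnegative matrices are classical, and positivity of Fourier coefficients has been used to force growth in other equations, for example in \cite{Mon01}. We have not seen it applied to this problem.

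One qualification is necessary. We prove ill-posedness for all $s>1/\beta_3$, whereas \cite[Theorem~4.2]{FSW22} asserts it for $s>\frac{\beta_3-\beta_1}{\beta_3\beta_2}$. Our range contains theirs unless $\beta_1+\beta_2<\beta_3\le1$, a case that occurs in none of their applications. In that case the printed assertion is false, as Appendix~\ref{app} shows by an example. The appendix plays no part in the proofs of the two theorems. Section~\ref{sec:appl} treats the physical models.

\section{Preliminaries}\label{sec:prelim}

We normalize $\T^d$ to have measure one, and write $\Lambda=(-\Delta)^{1/2}$ and $\bk=(\bk',k_d)$. Scalars are real and mean-free, and $\|f\|_{H^q}=\|\Lambda^qf\|_{L^2}$.

\begin{defn}[Gevrey space]
As in \cite{FSW22}, fix $r>3$. For $s\ge1$ and $\tau>0$ put
\[
\|f\|_{G^s_\tau}^2=\sum_{\bk\in\Z^d_*}|\bk|^{2r}e^{2\tau|\bk|^{1/s}}|\widehat f(\bk)|^2,
\qquad G^s=\bigcup_{\tau>0}G^s_\tau .
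\]
A \emph{solution in $G^s$} is one that is bounded in some $G^s_\tau$ on each compact time interval.
\end{defn}

Any decrease of $\tau$ absorbs any power of $|\bk|$, so the value of $r$ will not matter. For $q\ge\max\{1,r_0\}$ we have
\begin{equation}\label{quad}
\sup_{\bk}\big|(\bT f\cdot\nabla f)^\wedge(\bk)\big|
\le\|\bT f\|_{L^2}\|\nabla f\|_{L^2}\le C_0\|f\|_{H^q}^2 .
\end{equation}
Hence the Fourier coefficients of a solution in $L^\infty(0,T;H^q)$ are Lipschitz in time, and the equation can be read one coefficient at a time.

\begin{defn}[{\cite[Definition~2.3]{FSW22}}]\label{def:lip}
Equation \eqref{eq} is \emph{locally Lipschitz $(H^q,G^s_\tau)$ well-posed} if any two data $\theta_0,\eta_0\in G^s_\tau$ have unique solutions $\theta,\eta\in L^\infty(0,T;H^q)$, and
\begin{equation}\label{lip}
\|\theta(t)-\eta(t)\|_{H^q}\le K\|\theta_0-\eta_0\|_{G^s_\tau},\qquad 0\le t\le T .
\end{equation}
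Here $T$ and $K$ are positive continuous functions of $(\|\theta_0\|_{G^s_\tau},\|\eta_0\|_{G^s_\tau})\in[0,\infty)^2$. Otherwise the equation is called \emph{ill-posed}.
\end{defn}

\section{Well-posedness in Gevrey classes}\label{sec:well}

\begin{thm}\label{thm:well}
Assume \eqref{order} with $r_0\in[0,1]$. Let $s\ge1$ satisfy $sr_0\le1$, and let $\tau_0,K_0>0$. There is $c=c(d,s,C_0,\tau_0)>0$ such that every $\theta_0$ with $\|\theta_0\|_{G^s_{\tau_0}}\le K_0$ has a unique solution of \eqref{eq} in $G^s$ on $[0,T_*]$, where $T_*=c/K_0$. For every $q\ge0$, any two of these solutions satisfy \eqref{lip} with $\tau=\tau_0$, $T=T_*$ and $K=K(d,s,q,\tau_0)$.
\end{thm}

Put $\sigma=1/s\in[r_0,1]$ and $\nu=d+3$. We work with
\[
w_{\bk}=|\bk|^\nu e^{\tau|\bk|^\sigma},\qquad
\langle f,g\rangle_\tau=\sum_{\bk\in\Z^d_*}w_{\bk}^2\,\widehat f(\bk)\overline{\widehat g(\bk)},\qquad
[f]_\tau=\|\Lambda^{\sigma/2}f\|_\tau ,
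\]
where $\|\cdot\|_\tau$ is the norm of $\langle\cdot,\cdot\rangle_\tau$. Note that $\|f\|_\tau\le[f]_\tau$.

\begin{lem}\label{lem}
Let $0\le\tau\le\tau_0$, and let $f,g\in G^s_{\tau'}$ for some $\tau'>\tau$. Set $Q(g,f)=\big(\|g\|_\tau[f]_\tau+[g]_\tau\|f\|_\tau\big)[f]_\tau$. Then, with $C_1=C_1(d,C_0,\tau_0)$,
\[
|\langle\bT g\cdot\nabla f,f\rangle_\tau|\le C_1Q(g,f),\qquad
|\langle\bT f\cdot\nabla g,f\rangle_\tau|\le C_1Q(\Lambda g,f).
\]
\end{lem}

\begin{proof}
For nonzero frequencies with $\bj+\bk=\bl$, let $\mu$ and $M$ be the smaller and the larger of $|\bj|$ and $|\bk|$. Define
\[
S(g,f)=\sum_{\bj+\bk=\bl}\mu^2M^\sigma w_{\bl}^2\,|\widehat g(\bj)||\widehat f(\bk)||\widehat f(\bl)| .
\]
From $|\bl|\le2M$ and $|\bl|^\sigma\le|\bj|^\sigma+|\bk|^\sigma$ we get $w_{\bl}\le2^\nu\mu^{-\nu}w_{\bj}w_{\bk}$. From $M\le\mu+|\bl|\le2\mu|\bl|$ we get $M^{\sigma/2}\le2\mu|\bl|^{\sigma/2}$. Therefore
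\[
S(g,f)\le C\sum_{\bj+\bk=\bl}\mu^{-d}M^{\sigma/2}\,
w_{\bj}|\widehat g(\bj)|\;w_{\bk}|\widehat f(\bk)|\;|\bl|^{\sigma/2}w_{\bl}|\widehat f(\bl)|
\le CQ(g,f).
\]
The last step is Young's inequality, with the factor of frequency $\mu$ placed in $\ell^1$. This is possible because $|\bk|^{-d}$ is square summable on $\Z^d_*$.

The second inner product is at most $C_0S(\Lambda g,f)$ in absolute value, directly from $|\hT(\bk)|\le C_0M^\sigma$. For the first, let $u=\bT g$ and
\[
a_{\bk\bl}=\operatorname{Re}\Big(i\,\big(\widehat u(\bl-\bk)\cdot\bk\big)\,\widehat f(\bk)\overline{\widehat f(\bl)}\Big).
\]
Since $u$ is real and divergence-free, $a_{\bl\bk}=-a_{\bk\bl}$. Thus
\[
\langle u\cdot\nabla f,f\rangle_\tau=\sum_{\bk,\bl}w_{\bl}^2a_{\bk\bl}
=\sum_{|\bk|<|\bl|}(w_{\bl}^2-w_{\bk}^2)\,a_{\bk\bl}.
\]
For $\rho\ge|\bk|$, the derivative of $\log(\rho^\nu e^{\tau\rho^\sigma})$ is at most $(\nu+\tau_0)|\bk|^{\sigma-1}$. Using $1-e^{-x}\le\min\{1,x\}$, we obtain for $|\bk|<|\bl|$ and $\bj=\bl-\bk$
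\[
|\bj|^\sigma|\bk|\Big(1-\frac{w_{\bk}^2}{w_{\bl}^2}\Big)
\le C|\bj|^\sigma\min\big\{|\bk|,\,|\bj||\bk|^\sigma\big\}\le C\mu^2M^\sigma .
\]
Hence $|\langle u\cdot\nabla f,f\rangle_\tau|\le CS(g,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
\textbf{Existence.} We have $\|\theta_0\|_{\tau_0/2}\le K_1:=CK_0$. Let $P_N$ be the projection onto $|\bk|\le N$, and let $\theta_N$ solve the finite-dimensional system
\[
\dt\theta_N+P_N(\bT\theta_N\cdot\nabla\theta_N)=0,\qquad\theta_N(0)=P_N\theta_0 .
\]
With $\tau(t)=\tau_0/2-3C_1K_1t$, Lemma~\ref{lem} gives
\[
\frac12\frac{d}{dt}\|\theta_N\|_{\tau(t)}^2\le C_1\big(2\|\theta_N\|_{\tau(t)}-3K_1\big)[\theta_N]_{\tau(t)}^2 .
\]
So the norm cannot rise above $K_1$, and $\|\theta_N(t)\|_{\tau_0/4}\le K_1$ for $t\le T_1:=\tau_0/(12C_1K_1)$. In particular, $\theta_N$ and $\dt\theta_N$ are bounded in every Sobolev space, uniformly in $N$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_1];H^m)$ for every $m$. The limit solves \eqref{eq} and satisfies $\|\theta(t)\|_{\tau_0/4}\le K_1$.

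\textbf{Uniqueness and stability.} Let $\theta,\eta$ be solutions with $\|\theta(t)\|_{2\tau_1},\|\eta(t)\|_{2\tau_1}\le L$ on some time interval, where $0<\tau_1\le\tau_0$. Their difference $\delta=\theta-\eta$ satisfies
\begin{equation}\label{diff}
\dt\delta+\bT\theta\cdot\nabla\delta+\bT\delta\cdot\nabla\eta=0 .
\end{equation}
Both $\delta$ and $\dt\delta$ are bounded at every radius below $2\tau_1$, which justifies the following computation. For $0\le\tau(t)\le\tau_1$, Lemma~\ref{lem} gives
\[
\frac12\frac{d}{dt}\|\delta\|_{\tau}^2
\le\big(\dot\tau+2C_1[\theta]_\tau+2C_1[\Lambda\eta]_\tau\big)[\delta]_\tau^2
\le(\dot\tau+C_2L)[\delta]_\tau^2 ,
\]
where $C_2=C_2(C_1,s,\tau_1)$. Taking $\tau(t)=\tau_1-C_2Lt$, we find
\[
\|\delta(t)\|_{\tau_1/2}\le\|\delta(0)\|_{\tau_1}\qquad\text{for }t\le T_2:=\tau_1/(2C_2L).
\]
Repeating this in steps of length $T_2$ proves uniqueness in $G^s$. For the solutions constructed above, take $\tau_1=\tau_0/8$ and $L=K_1$. The same inequality then gives \eqref{lip} up to the time $T_*=\min\{T_1,T_2\}=c/K_0$.
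\end{proof}

\section{Ill-posedness in Gevrey classes}\label{sec:ill}

We recall the hypotheses of \cite[Section~4]{FSW22}. They concern a positive integer $a$ and a sequence $\bbj\in\Z^{d-1}$ with $|\bbj|\to\infty$. For all $j,n\ge1$:
\begin{itemize}
\item[(C1)] $\hT(\mathbf 0',a)=0$;
\item[(C2)] $\hT_d$ is rational, even and nonnegative;
\item[(C3)] $\lim_{p\to+\infty}\hT_d(\bbj,pa)=0$;
\item[(C4)] $\hT_d(\bbj,(n+1)a)<\hT_d(\bbj,na)$;
\item[(C5)] $\hT_d(\bbj,na)\le\tilde C_1|\bbj|^{\beta_1}n^{\beta_2}$;
\item[(C6)] $\hT_d(\bbj,a)\,\hT_d(\bbj,2a)\ge\tilde C_2|\bbj|^{2\beta_3}$.
\end{itemize}
Here $\tilde C_1,\tilde C_2>0$, and the exponents satisfy
\begin{equation}\label{betas}
0<\beta_3\le\beta_1,\qquad\beta_1+\beta_2\le r_0,\qquad-2\le\beta_2<0 .
\end{equation}
(Condition (C2) reads ``positive'' in \cite{FSW22}, but (C1) forces zeros.) We need only (C1), (C6) and the following condition:
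\begin{itemize}
\item[(P)] for each $j$, the sequence $\big(\hT_d(\bbj,pa)\big)_{p\in\Z}$ is nonnegative and bounded.
\end{itemize}
The bound in (P) may depend on $j$. Conditions (C2) and (C3) imply (P), because a rational function of $p$ that vanishes at $+\infty$ also vanishes at $-\infty$.

\begin{thm}\label{thm:ill}
Assume \eqref{order}, {\rm(C1)}, {\rm(P)}, and {\rm(C6)} with $\beta_3>0$. Let $q\ge\max\{1,r_0\}$ and $\tau>0$, and let $s\ge1$ satisfy $s>1/\beta_3$. Then \eqref{eq} is locally Lipschitz $(H^q,G^s_\tau)$ ill-posed.
\end{thm}

\begin{proof}
Suppose it is well-posed. By (C1), $\Theta=\sin(ax_d)$ is a steady solution with zero velocity. By the continuity in Definition~\ref{def:lip}, there are fixed $T,K>0$ such that, whenever $\|\phi\|_{G^s_\tau}\le1$, the solution with datum $\Theta+\phi$ satisfies
\[
\|\theta(t)-\Theta\|_{H^q}\le K\|\phi\|_{G^s_\tau},\qquad 0\le t\le T .
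\]
Fix $\bb=\bbj\ne\mathbf 0'$, and set
\[
\bxi_p=(\bb,pa),\qquad m_p=\tfrac a2\hT_d(\bxi_p),\qquad
W=\sqrt2\,|\bxi_1|^re^{\tau|\bxi_1|^{1/s}} .
\]
Take $\phi=2\eps\cos(\bxi_1\cdot\bx)$, whose norm is $\eps W$, with $0<\eps\le1/W$. Then $\psi=(\theta-\Theta)/\eps$ satisfies $\|\psi(t)\|_{H^q}\le KW$ and
\[
\dt\psi=-a\cos(ax_d)\,\bT_d\psi-\eps\,\bT\psi\cdot\nabla\psi .
\]
The alternating coefficients $c_p=(-1)^{p-1}\widehat\psi(\bxi_p)$, $p\in\Z$, therefore solve
\[
\dot c_p=m_{p-1}c_{p-1}+m_{p+1}c_{p+1}+\eps f_p,\qquad c_p(0)=\delta_{p1},
\]
where $|f_p|\le C_0K^2W^2$ by \eqref{quad}. Write this as $\dot c=Ac+\eps f$. By (P), the matrix $A$ is bounded on $\ell^\infty(\Z)$ and \emph{all its entries are nonnegative}. Duhamel's formula gives
\[
\big|c_1(T)-(e^{TA})_{11}\big|\le\eps\,Te^{T\|A\|}C_0K^2W^2 .
\]
Since $|c_1(T)|\le KW$, letting $\eps\to0$ yields $(e^{TA})_{11}\le KW$.

On the other hand, nonnegativity gives $(A^n)_{11}\ge0$ and
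\[
(A^{2n})_{11}\ge(A_{12}A_{21})^n=(m_1m_2)^n
\]
for all $n\ge0$. Summing the exponential series and using (C6), we obtain
\[
\cosh\Big(\tfrac a2T\tilde C_2^{1/2}|\bb|^{\beta_3}\Big)
\le\cosh\big(T\sqrt{m_1m_2}\big)
\le(e^{TA})_{11}
\le\sqrt2\,K|\bxi_1|^re^{\tau|\bxi_1|^{1/s}} .
\]
Since $|\bxi_1|\le|\bb|+a$ and $\beta_3>1/s$, this fails for $\bb=\bbj$ with $j$ large.
\end{proof}

\begin{cor}[{\cite[Theorem~4.2]{FSW22}}, corrected]\label{cor}
Assume \eqref{order} with $r_0\in[1,2]$, {\rm(C1)--(C6)} and \eqref{betas}. Let $q>r_0+\frac d4$ and $\tau>0$, and let $s\ge1$ satisfy $s>\frac{\beta_3-\beta_1}{\beta_3\beta_2}$. If $\beta_1+\beta_2<\beta_3\le1$, assume also that $s>1/\beta_3$. Then \eqref{eq} is locally Lipschitz $(H^q,G^s_\tau)$ ill-posed.
\end{cor}

\begin{proof}
If $\beta_3\le\beta_1+\beta_2$, then $\frac{\beta_3-\beta_1}{\beta_3\beta_2}\ge\frac1{\beta_3}$. If $\beta_3>1$, then $s\ge1>\frac1{\beta_3}$. So $s>1/\beta_3$ in every case, and Theorem~\ref{thm:ill} applies.
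\end{proof}

\begin{rem}
The last assumption of Corollary~\ref{cor} is absent from \cite{FSW22}, and Proposition~\ref{prop:ex} shows that it cannot be dropped. In fact the argument of \cite{FSW22} tacitly requires $\beta_3\le\beta_1+\beta_2$. Its Theorem~4.4 asserts that eigenfunctions $\phi$ with $\|\phi\|_{G^s_\tau}=1$ satisfy
\[
\|\phi\|_{L^2}\ge C^{-1}\exp\big(-C|\bbj|^{(\beta_3-\beta_1)/(s\beta_2)}\big).
\]
All frequencies of $\phi$ have length at least $|\bbj|$, so $\|\phi\|_{L^2}\le\exp(-\tau|\bbj|^{1/s})$. The two bounds are compatible only if $(\beta_3-\beta_1)/\beta_2\ge1$.
\end{rem}

\begin{rem}
The rate $\sqrt{m_1m_2}$ is exactly the lower bound for the eigenvalue that the continued fraction gives in \cite[Section~2]{FGSV12}. The boundedness of the linearized operator on each line of frequencies also appears there, in the proof of linear uniqueness.
\end{rem}

\section{Applications to physical models}\label{sec:appl}

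In both families below we take $a=1$, and (C6) holds with $\beta_3=r_0$. Theorems~\ref{thm:well} and~\ref{thm:ill} then cover complementary ranges of $s$.

\subsection{The MG equations}

Let $d=3$ and $\bT=\Lambda^\alpha\mathbf M$ with $\alpha\in[-1,1]$. Given constants $\Omega,\kappa>0$, the symbol of $\mathbf M$ vanishes for $k_3=0$ and otherwise equals
\[
\widehat{\mathbf M}(\bk)=
\frac{\big(2\Omega k_2k_3|\bk|^2-\kappa k_1k_2^2k_3,\;
-2\Omega k_1k_3|\bk|^2-\kappa k_2^3k_3,\;
\kappa k_2^2(k_1^2+k_2^2)\big)}
{4\Omega^2k_3^2|\bk|^2+\kappa^2k_2^4}.
\]
The denominator is at least $c\big(k_3^2|\bk|^2+|k_3||\bk|k_2^2\big)$, so \eqref{order} holds with $r_0=1+\alpha$. Condition (C1) is clear. Take $\bbj=(j^2,j)$, as in \cite{FSW22}. Then $\hT_3(\bbj,p)$ is nonnegative and tends to zero as $|p|\to\infty$. For $p=1,2$ it is comparable to $|\bbj|^{1+\alpha}$. This proves the following.

\begin{thm}
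Let $\alpha\in[-1,1]$, $s\ge1$ and $\bT=\Lambda^\alpha\mathbf M$. If $s(1+\alpha)\le1$, the conclusions of Theorem~\ref{thm:well} hold. If $s(1+\alpha)>1$, then \eqref{eq} is locally Lipschitz $(H^q,G^s_\tau)$ ill-posed for all $q\ge\max\{1,1+\alpha\}$ and $\tau>0$.
\end{thm}

\subsection{The IPM and SIPM equations}

Let $d=2$ and
\begin{equation}\label{sipm}
\hT(\bk)=|\bk|^{\alpha-2}(-k_1k_2,\,k_1^2),\qquad\alpha\in[0,2].
\end{equation}
Then \eqref{order} holds with $r_0=\alpha$, and (C1) is clear. With $\bbj=j$, the quantity $\hT_2(j,p)=j^2(j^2+p^2)^{\alpha/2-1}$ lies in $[0,j^\alpha]$, and it is comparable to $j^\alpha$ for $p=1,2$.

\begin{thm}
Let $\bT$ be given by \eqref{sipm}, and let $s\ge1$. If $s\alpha\le1$, the conclusions of Theorem~\ref{thm:well} hold. If $s\alpha>1$, then \eqref{eq} is locally Lipschitz $(H^q,G^s_\tau)$ ill-posed for all $q\ge\max\{1,\alpha\}$ and $\tau>0$.
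\end{thm}

\begin{rem}
These two theorems contain those of \cite[Section~5]{FSW22}. Ill-posedness is stated there for $\alpha\in[0,1]$ in the MG family and for $\alpha\in[1,2)$ in the SIPM family. Here it also covers the less singular equations, as well as the SIPM endpoint $\alpha=2$, where (C3) and (C4) fail.
\end{rem}

\appendix

\section{The excluded parameters}\label{app}

For $(\beta_1,\beta_2,\beta_3)=(1,-2,1)$, which satisfies \eqref{betas}, the printed form of \cite[Theorem~4.2]{FSW22} asserts ill-posedness for every $s\ge1$. We disprove this at $s=1$. Theorem~\ref{thm:well} already supplies analytic solutions obeying \eqref{lip}. However, Definition~\ref{def:lip} also demands uniqueness in $L^\infty(0,T;H^q)$, and the example is designed to secure it.

\begin{prop}\label{prop:ex}
There is an operator $\bT$ on $\T^3$ that satisfies \eqref{order} with $r_0=1$ and {\rm(C1)--(C6)} with $a=1$ and $(\beta_1,\beta_2,\beta_3)=(1,-2,1)$, and for which \eqref{eq} is locally Lipschitz $(H^q,G^1_\tau)$ well-posed for all $q>\frac74$ and $\tau>0$.
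\end{prop}

\begin{proof}
\textbf{A uniqueness criterion.} Assume \eqref{order} with $r_0=1$, and let $\omega(R)=\max_{|\bk|\le R}|\hT(\bk)|$. Suppose that
\begin{equation}\label{gap}
\omega(R_j)=o(\log R_j)\quad\text{for some sequence }R_j\to\infty .
\end{equation}
Let $\eta$ be the solution from Theorem~\ref{thm:well}, and let $\theta\in L^\infty(0,T;H^q)$ be a solution with the same datum. Since $H^{q-1}\subset L^4$, we may test \eqref{diff} with $\delta=\theta-\eta$, and the transport term vanishes. Splitting frequencies at $R$, in the manner of Yudovich's argument \cite{Yud63}, gives
\[
\frac{d}{dt}\|\delta\|_{L^2}\le\|\nabla\eta\|_{L^\infty}\|\bT\delta\|_{L^2}
\le C\big(\omega(R)\|\delta\|_{L^2}+R^{1-q}\big).
\]
Hence $\|\delta(t)\|_{L^2}\le CTR_j^{1-q}e^{CT\omega(R_j)}\to0$, and $\theta=\eta$. By Theorem~\ref{thm:well}, it now suffices to find a symbol satisfying \eqref{gap} and the stated hypotheses.

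\textbf{The symbol.} We use a Liouville number as a coefficient. Put
\[
N_1=2,\qquad N_{j+1}=2^{N_j^7},\qquad\gamma_j=\sum_{i\le j}N_i^{-3},\qquad\gamma=\lim_{j\to\infty}\gamma_j .
\]
In lowest terms $\gamma_j$ has denominator $N_j^3$, and $0<\gamma-\gamma_j\le2N_{j+1}^{-3}$. Define
\[
D(\bk')=k_1k_2+1-\gamma k_2^3,\qquad h(\bk')=\frac{k_2^2}{1+k_2^2D(\bk')^2},
\]
so that $h\le k_2^2$ and $hD^2\le1$. The function $h$ has three properties.

(i) $h\le C|\bk'|$. Indeed, if $h>1$, then $k_2\ne0$ and $|D|<1$, so $\gamma k_2^2\le|k_1|+2$.

(ii) For $j\ge2$ let $\bbj=(\gamma_{j-1}N_j^2,N_j)\in\Z^2$. Then $|D(\bbj)|=(\gamma-\gamma_j)N_j^3\le1/N_j$, and so $h(\bbj)\ge N_j^2/2\ge|\bbj|/4$.

(iii) $h\le2N_j^6$ whenever $|k_2|\le R_j:=N_{j+1}/(2N_j)$. This is clear if $|k_2|\le N_j$. If $|k_2|>N_j$, the fraction $(k_1k_2+1)/k_2^3$ is in lowest terms, so it differs from $\gamma_j$. Hence $|k_1k_2+1-\gamma_jk_2^3|\ge N_j^{-3}$. Since $(\gamma-\gamma_j)|k_2|^3\le\frac14N_j^{-3}$, we get $|D|\ge\frac34N_j^{-3}$, which gives the bound.

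Now let $H(\bk')=\sum_{\pm,\pm}h(\pm k_1,\pm k_2)$, and set
\begin{equation}\label{ex}
\hT(\bk)=\frac{H(\bk')}{1+k_3^2}\Big(0,\,-\frac{k_3}{k_2},\,1\Big)\quad\text{if }k_2\ne0,
\qquad\hT(\bk)=0\quad\text{if }k_2=0 .
\end{equation}
This symbol is real, even and divergence-free, and $|\hT|\le2H$. Its last component $H/(1+k_3^2)$ is rational, nonnegative and even in each variable. Like the last component of the MG symbol, it vanishes for $k_2=0$. Thus (C1) and (C2) hold. Properties (i) and (ii) give \eqref{order} and (C3)--(C6), along the sequence $(\bbj)_{j\ge2}$. Property (iii) gives \eqref{gap}, because $\log R_j\sim N_j^7\log2$.
\end{proof}

\begin{rem}
If rationality is waived, as it is in the fractional examples of \cite{FSW22}, the threshold $1/\beta_3$ is optimal for every $\beta_3\in(0,1]$. In \eqref{ex}, take $H(\bk')=|\bk'|^{\beta_3}$ at the points $(0,\pm N_j)$ and $H=0$ elsewhere, and let $\bbj=(0,N_j)$. The remaining hypotheses hold for all $\beta_1,\beta_2$ allowed by \eqref{betas}, and \eqref{gap} holds with $R_j=N_{j+1}-1$. The symbol has order $\beta_3$. So Theorem~\ref{thm:well} and the criterion above give Lipschitz $(H^q,G^s_\tau)$ well-posedness for all $q>\frac74$, $\tau>0$ and $1\le s\le1/\beta_3$.
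\end{rem}

\end{document}
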